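\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\surface}{\mathbf{\Sigma}}
\newcommand{\SSS}{\mathcal S}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Ker}{\operatorname{Ker}}
\numberwithin{equation}{section}

\title[The fundamental tree is a complete invariant]
{A short proof that the fundamental tree determines a closed surface
in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Paolini and Wang showed that a closed, possibly
disconnected surface in the $3$-sphere is determined by a tree of
fundamental groups with intersection forms. They reduce this to
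Waldhausen's theorem through graft decompositions and a generalization
of the Kneser conjecture. We give a one-page reduction that needs
neither. It rests on two elementary facts about a compact connected
$3$-manifold in the $3$-sphere: its boundary components satisfy just
one relation in homology, and they normally generate its fundamental
group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Complements classify knots up to mirror image \cite{GL}, but they do not
classify handlebody knots of higher genus \cite{Mot}. What is missing is
the way the two sides of the boundary surface fit together. Bellettini,
Paolini and Wang proved that fundamental groups record this information,
first for a connected surface \cite{BPW20} and then for an arbitrary
closed surface \cite{BPW21}. Our purpose is to give a short proof of the
second result.

Manifolds, submanifolds and homeomorphisms are piecewise linear,
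$\sphere$ is oriented and has a base point $\infty$, and ``o.p.''
abbreviates ``orientation-preserving''. A \emph{pair}
$\SSS=(\sphere,\surface)$ is given by a closed surface
$\surface\subset\sphere\setminus\{\infty\}$. Two pairs are
\emph{equivalent} if some o.p.\ homeomorphism of $\sphere$ fixes
$\infty$ and carries one surface onto the other.

The components $\Sigma_1,\dots,\Sigma_n$ of $\surface$ cut $\sphere$
into compact connected \emph{solid parts} $F_0,\dots,F_n$, with
$\infty\in F_0$. These are the edges and the nodes, respectively, of a
tree $\Lambda_\SSS$ based at $F_0$. Each $\Sigma_i$ is oriented as the
boundary of its side that misses $\infty$. The barycentric subdivision
$\sd\Lambda_\SSS$ is a based category, with an arrow from the barycenter
of each edge to each of its two ends. The \emph{fundamental tree}
$\FT(\SSS)$ is the functor from $\sd\Lambda_\SSS$ to groups and
homomorphisms modulo conjugation given by
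\[
\pi_1(F_j)\longleftarrow\pi_1(\Sigma_i)\longrightarrow\pi_1(F_k),
\qquad \Sigma_i=F_j\cap F_k,
\]
together with the intersection forms on the groups $H_1(\Sigma_i)$.

\begin{theorem}[{\cite[Theorem 1.1]{BPW21}}]\label{thm:main}
For pairs $\SSS$ and $\SSS'$, the following conditions are equivalent.
\begin{enumerate}
\item $\SSS$ and $\SSS'$ are equivalent.
\item There are an equivalence of based categories
$\mathcal E:\sd\Lambda_\SSS\to\sd\Lambda_{\SSS'}$ and a natural
isomorphism $\Phi:\FT(\SSS)\Rightarrow\FT(\SSS')\circ\mathcal E$ that
preserves the intersection form at every barycenter.
\end{enumerate}
\end{theorem}

As in \cite{BPW21}, the equivalence we construct induces the given
isomorphism on each $\pi_1(\Sigma_i)$. The applications made there to
handlebody links, tunnels and spatial graphs therefore follow as before.

We treat one solid part at a time. Call a compact connected
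$3$-dimensional submanifold $F\subset\sphere$ with non-empty boundary a
\emph{region}, and give it the orientation of $\sphere$. For a component
$\Sigma$ of $\partial F$, let $\iota^F_\Sigma:\pi_1(\Sigma)\to\pi_1(F)$
be induced by the inclusion. The key statement is the following.

\begin{theorem}\label{thm:ext}
Let $F,F'$ be regions, $f:\partial F\to\partial F'$ an o.p.\
homeomorphism, and $\phi:\pi_1(F)\to\pi_1(F')$ an isomorphism. Suppose
that, up to conjugation,
\begin{equation}\label{eq:compatible}
\phi\circ\iota^F_\Sigma=\iota^{F'}_{f(\Sigma)}\circ(f|_\Sigma)_*
\qquad\text{for every component $\Sigma$ of $\partial F$.}
\end{equation}
Then $f$ extends to an o.p.\ homeomorphism $F\to F'$.
\end{theorem}

For irreducible regions this is a standard consequence of Waldhausen's
theorem (Theorem~\ref{thm:wald}), which we use just as
\cite[Section~5, Case~1]{BPW21} does. Some such input is unavoidable,
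since Theorem~\ref{thm:main} contains the classification of knots by
their peripheral systems.

The work in \cite{BPW21} lies in the reducible case. There the pair
$\SSS$ is decomposed along spheres, and the decomposition is transported
to $\SSS'$ by a version of the Kneser conjecture that allows
compressible boundary \cite[Theorem~1.5]{BPW21}. That version is proved
by surgery on the disks and spheres in the preimage of a point.

We do not need to realize any free product by a sphere. We split $F$
and $F'$ into irreducible summands \emph{independently}, and observe
that the two splittings must agree. A computation in $H_2$ shows that
$f$ matches the boundaries of the summands. Their groups then match as
well, because the group of a summand is the \emph{quotient} of
$\pi_1(F)$ obtained by killing the remaining boundary components.
Compressible and spherical boundary components need no separate
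treatment in this argument. We neither use nor reprove
\cite[Theorem~1.5]{BPW21}, which concerns general $3$-manifolds.

The two facts behind this argument (Lemmas~\ref{lem:homology}
and~\ref{lem:normal}) are classical; our contribution is their use
here. Hillman \cite[Section~3]{Hil} applies the first in a similar way,
to match the boundary components of two Poincar\'e duality pairs with
the same group. Among related results, Bleile \cite{Ble} splits such
pairs, up to homotopy, according to their peripheral systems, and Xu
\cite[Lemma~5.1]{Xu} matches prime summands of manifolds with toral
boundary in the profinite setting.

Section~\ref{sec:preli} states the classical results we quote, and
Section~\ref{sec:decomp} decomposes a region and its group.
Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preli}

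Homomorphisms between fundamental groups are always compared up to
conjugation, so base points are omitted. Kernels, and normal closures of
images, are unaffected by conjugation.

A $3$-manifold is \emph{irreducible} if every $2$-sphere in its interior
bounds a ball; in particular, the $3$-ball is irreducible. An
irreducible region $M$ is aspherical. Indeed, $\pi_2(M)=0$ by the sphere
theorem \cite[Chapter~4]{Hem}, and the universal cover has non-empty
boundary, so it is acyclic and hence contractible. Consequently, for a
connected complex $X$, homotopy classes of maps $X\to M$ correspond
bijectively to homomorphisms $\pi_1(X)\to\pi_1(M)$ up to conjugation
\cite[Propositions 1B.9 and 4A.2]{Hat}.

Connected sums are oriented and are formed along interior balls. By the
disk theorem \cite[Chapter~3]{RS}, the sum $M_1\#\cdots\#M_r$ is
independent of the balls, the gluing maps and the order of summation, up
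to an o.p.\ homeomorphism that is the identity on the boundary. Thus
o.p.\ homeomorphisms $h_k:M_k\to M_k'$ give an o.p.\ homeomorphism
\begin{equation}\label{eq:sum}
M_1\#\cdots\#M_r\longrightarrow M_1'\#\cdots\#M_r'
\qquad\text{equal to $h_k$ on each $\partial M_k$.}
\end{equation}

\begin{theorem}[\textbf{Dehn--Nielsen--Baer}]\label{thm:dnb}
Let $\Sigma,\Sigma'$ be closed connected oriented surfaces. An
isomorphism $\pi_1(\Sigma)\to\pi_1(\Sigma')$ that preserves the
intersection forms is induced by an o.p.\ homeomorphism.
\end{theorem}

In positive genus, \cite[Theorem~8.1]{FM} provides a homeomorphism, and
it is o.p.\ because it preserves a non-zero intersection form. In genus
zero any o.p.\ homeomorphism will do.

\begin{theorem}[\textbf{Waldhausen}]\label{thm:wald}
Let $M,M'$ be irreducible regions. If a map $g:M\to M'$ induces an
isomorphism of fundamental groups and restricts to a homeomorphism
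$\partial M\to\partial M'$, then $g|_{\partial M}$ extends to a
homeomorphism $M\to M'$.
\end{theorem}

This is the theorem of \cite{Wal} in the form that permits compressible
boundary; see \cite[Theorem~13.6]{Hem}, and also \cite{Eva}, \cite{Tuc}.
When the groups are trivial, $M$ and $M'$ are balls and the extension is
a cone.

\section{Decomposition of a region}\label{sec:decomp}

\subsection{Geometric decomposition}

\begin{lemma}\label{lem:decomp}
Every region $F$ is a connected sum $M_1\#\cdots\#M_r$ of irreducible
regions, with $\partial F=\partial M_1\sqcup\dots\sqcup\partial M_r$.
\end{lemma}

\begin{proof}
Suppose a $2$-sphere in the interior of $F$ bounds no ball in $F$. By
Alexander's theorem \cite{Ale}, it cuts $\sphere$ into two balls $B_1$
and $B_2$. Neither lies in $F$, so each contains a component of
$\partial F$. Then $F=(F\cup B_1)\#(F\cup B_2)$, and both summands are
regions with fewer boundary components than $F$. The lemma follows by
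induction on the number of boundary components.
\end{proof}

No uniqueness of this decomposition is assumed. The boundary of a
summand will be recognized by the next lemma.

\begin{lemma}\label{lem:homology}
Let $M$ be a region and $\mathbf A$ a non-empty union of components of
$\partial M$. Then $[\mathbf A]=0$ in $H_2(M;\Z_2)$ if and only if
$\mathbf A=\partial M$.
\end{lemma}

\begin{proof}
The kernel of $H_2(\partial M;\Z_2)\to H_2(M;\Z_2)$ is the image of
$H_3(M,\partial M;\Z_2)\cong\Z_2$, which is generated by $[\partial M]$.
\end{proof}

\subsection{Algebraic decomposition}

\begin{lemma}\label{lem:normal}
The group of a region $M$ is normally generated by the images of the
homomorphisms $\iota^M_\Sigma$, where $\Sigma$ runs over the components
of $\partial M$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\pi_1(M)$ by the normal closure of these
images. Each $\Sigma$ separates $\sphere$, so $\sphere$ is obtained from
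$M$ by attaching disjoint connected manifolds $E_\Sigma$, one along each
$\Sigma$. Send every $\pi_1(E_\Sigma)$ trivially to $Q$. By van Kampen's
theorem, the surjection $\pi_1(M)\to Q$ then factors through
$\pi_1(\sphere)=1$.
\end{proof}

Let $F=M_1\#\cdots\#M_r$ be as in Lemma~\ref{lem:decomp}. Van Kampen's
theorem gives $\pi_1(F)=\pi_1(M_1)*\dots*\pi_1(M_r)$. Let
\[
s_k:\pi_1(M_k)\to\pi_1(F),\qquad p_k:\pi_1(F)\to\pi_1(M_k)
\]
be the inclusion of the $k$-th factor and the projection that kills the
other factors. Then $p_ks_k=\mathrm{id}$, and
$\iota^F_\Sigma=s_k\,\iota^{M_k}_\Sigma$ for
$\Sigma\subset\partial M_k$. Hence
\begin{equation}\label{eq:proj}
p_k\,\iota^F_\Sigma=
\begin{cases}
\iota^{M_k}_\Sigma&\text{if }\Sigma\subset\partial M_k,\\
\text{trivial}&\text{otherwise.}
\end{cases}
\end{equation}
The kernel of $p_k$ is the normal closure of the other factors. Applying
Lemma~\ref{lem:normal} to each of them, we get
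\begin{equation}\label{eq:kernel}
\Ker p_k=\big\langle\!\big\langle\,
\operatorname{Im}\iota^F_\Sigma \;:\;
\Sigma\subset\partial F\setminus\partial M_k
\,\big\rangle\!\big\rangle,
\end{equation}
where the brackets denote normal closure in $\pi_1(F)$.

\section{The extension theorem}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Choose any decompositions
\[
F=M_1\#\cdots\#M_r,\qquad F'=M_1'\#\cdots\#M_{r'}'
\]
as in Lemma~\ref{lem:decomp}, and write $p_l'$ for the projections of
$\pi_1(F')$.

\smallskip
\textbf{Step 1: The boundaries of the summands match.}
Take $k$ and $l$ such that
$\mathbf A:=f(\partial M_k)\cap\partial M_l'$ is non-empty. Since $M_l'$
is aspherical, there is a map $g:M_k\to M_l'$ with
\[
g_*=p_l'\,\phi\,s_k .
\]
For each component $\Sigma$ of $\partial M_k$, the hypothesis
\eqref{eq:compatible} gives
\[
(g|_\Sigma)_*=p_l'\,\phi\,\iota^F_\Sigma
=p_l'\,\iota^{F'}_{f(\Sigma)}\,(f|_\Sigma)_* .
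\]
By \eqref{eq:proj} for $F'$ and the asphericity of $M_l'$, it follows
that
\begin{equation}\label{eq:restriction}
g|_\Sigma:\Sigma\to M_l'\quad\text{is homotopic to}\quad
\begin{cases}
f|_\Sigma&\text{if }f(\Sigma)\subset\partial M_l',\\
\text{a constant}&\text{otherwise.}
\end{cases}
\end{equation}
Summing over $\Sigma$, and using that $\partial M_k$ bounds in $M_k$, we
obtain
\[
[\mathbf A]=g_*[\partial M_k]=0\quad\text{in }H_2(M_l';\Z_2).
\]
By Lemma~\ref{lem:homology}, $\mathbf A=\partial M_l'$; that is,
$\partial M_l'\subset f(\partial M_k)$. The same argument applied to
$f^{-1}$ and $\phi^{-1}$ gives the opposite inclusion.

Thus $f(\partial M_k)$ and $\partial M_l'$ coincide whenever they meet.
The sets $f(\partial M_k)$ are non-empty and partition $\partial F'$,
and the same holds for the sets $\partial M_l'$. So $r=r'$, and after
renumbering, $f(\partial M_k)=\partial M_k'$ for every $k$. Write
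$g_k:M_k\to M_k'$ for the map $g$ above.

\smallskip
\textbf{Step 2: The groups of the summands match.}
By Step~1, $f$ carries $\partial F\setminus\partial M_k$ onto
$\partial F'\setminus\partial M_k'$. So \eqref{eq:compatible} and
\eqref{eq:kernel} give $\phi(\Ker p_k)=\Ker p_k'$. Therefore $\phi$
descends to an isomorphism $\phi_k:\pi_1(M_k)\to\pi_1(M_k')$ with
$\phi_k\,p_k=p_k'\,\phi$. This isomorphism is induced by $g_k$, because
\[
(g_k)_*=p_k'\,\phi\,s_k=\phi_k\,p_k\,s_k=\phi_k .
\]

\smallskip
\textbf{Step 3: Extension of $f$.}
By \eqref{eq:restriction} and the homotopy extension property, we may
assume $g_k=f$ on $\partial M_k$. By Step~2 and Theorem~\ref{thm:wald},
$f|_{\partial M_k}$ extends to a homeomorphism $h_k:M_k\to M_k'$. It is
o.p., since it is o.p.\ on the non-empty boundary. Now \eqref{eq:sum} is
an o.p.\ homeomorphism $F\to F'$ extending $f$.
\end{proof}

\begin{remark}
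The uniqueness of free product decompositions would not be enough to
match the summands. Let $T$ be a torus, $H_g$ a handlebody of genus $g$,
and $\natural$ the boundary connected sum. The regions
\[
(T\times[0,1])\,\#\,H_2\qquad\text{and}\qquad
\big((T\times[0,1])\,\natural\,H_1\big)\,\#\,H_1
\]
both have group $\Z^2*\Z*\Z$ and boundary components of genera $1,1,2$,
yet their irreducible summands differ.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equivalence of pairs carries solid parts to solid parts and $F_0$ to
$F_0'$. It is o.p.\ and fixes $\infty$, so it preserves the chosen
orientations of the surfaces. Applying $\pi_1$ gives (2).

Conversely, assume (2). Distinct objects of $\sd\Lambda_\SSS$ are not
isomorphic, and likewise for $\SSS'$, so $\mathcal E$ amounts to an
isomorphism of based trees. Number the surfaces and solid parts of
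$\SSS'$ so that $\mathcal E$ sends $\Sigma_i$ to $\Sigma_i'$ and $F_j$
to $F_j'$. We may assume $n\geq1$, so that all solid parts are regions.

By Theorem~\ref{thm:dnb}, there is an o.p.\ homeomorphism
$f:\surface\to\surface'$ that induces
$\Phi(\Sigma_i):\pi_1(\Sigma_i)\to\pi_1(\Sigma_i')$ for every $i$. The
orientation of $\Sigma_i\subset\partial F_j$ agrees with the boundary
orientation exactly when $F_j$ is the end of the edge $\Sigma_i$ farther
from the base node. As $\mathcal E$ preserves this condition, $f$
restricts to a homeomorphism $\partial F_j\to\partial F_j'$ that
preserves the boundary orientations.

The naturality of $\Phi$ says that this restriction and $\phi=\Phi(F_j)$
satisfy \eqref{eq:compatible}. By Theorem~\ref{thm:ext}, the restriction
extends to an o.p.\ homeomorphism $F_j\to F_j'$. These extensions agree
with $f$ wherever two solid parts meet, so they form an o.p.\
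homeomorphism $h$ of $\sphere$ with $h|_{\surface}=f$.

Finally, $h(\infty)$ and $\infty$ both lie in the interior of $F_0'$,
which is connected. An ambient isotopy supported there moves $h(\infty)$
to $\infty$, and turns $h$ into an equivalence between $\SSS$ and
$\SSS'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} J.~W. Alexander, \emph{On the subdivision of $3$-space by
a polyhedron}, Proc. Nat. Acad. Sci. USA \textbf{10} (1924), 6--8.

\bibitem{BPW20} G.~Bellettini, M.~Paolini, Y.-S. Wang, \emph{A complete
invariant for connected surfaces in the $3$-sphere}, J. Knot Theory
Ramifications \textbf{29} (2020), no.~1, 1950091.

\bibitem{BPW21} G.~Bellettini, M.~Paolini, Y.-S. Wang, \emph{A complete
invariant for closed surfaces in the three-sphere}, J. Knot Theory
Ramifications \textbf{30} (2021), no.~6, 2150044. Numbering follows
arXiv:1909.09328.

\bibitem{Ble} B.~Bleile, \emph{Poincar\'e duality pairs of dimension
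three}, Forum Math. \textbf{22} (2010), 277--301.

\bibitem{Eva} B.~Evans, \emph{Boundary respecting maps of
$3$-manifolds}, Pacific J. Math. \textbf{42} (1972), 639--655.

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A Primer on Mapping Class
Groups}, Princeton University Press, 2012.

\bibitem{GL} C.~McA. Gordon, J.~Luecke, \emph{Knots are determined by
their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge
University Press, 2002.

\bibitem{Hem} J.~Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies
\textbf{86}, Princeton University Press, 1976.

\bibitem{Hil} J.~A. Hillman, \emph{Aspherical $PD_3$-pairs},
arXiv:2605.00346.

\bibitem{Mot} M.~Motto, \emph{Inequivalent genus two handlebodies in
$S^3$ with homeomorphic complement}, Topology Appl. \textbf{36} (1990),
283--290.

\bibitem{RS} C.~P. Rourke, B.~J. Sanderson, \emph{Introduction to
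Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Tuc} T.~W. Tucker, \emph{Boundary-reducible $3$-manifolds and
Waldhausen's theorem}, Michigan Math. J. \textbf{20} (1973), 321--327.

\bibitem{Wal} F.~Waldhausen, \emph{On irreducible $3$-manifolds which
are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{Xu} X.~Xu, \emph{Profinite rigidity witnessed by Dehn fillings
of cusped hyperbolic $3$-manifolds}, arXiv:2412.05229.

\end{thebibliography}

\end{document}
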